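\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amscd}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\fl}{\operatorname{f.l.}}
\newcommand{\la}{\Lambda}
\newcommand{\ol}{\overline}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Cluster tilting objects for Coxeter groups by removal of socles}
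\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buan, Iyama, Reiten and Scott attached a stably 2-Calabi-Yau category of
modules over a preprojective algebra to each element of the corresponding
Coxeter group, and a cluster tilting object to each reduced expression. We
give an elementary proof of their theorem, including the number of summands
and the case of infinite expressions. The proof is an induction which deletes
the first letter of the expression. It rests on the symmetry of $\Ext^1$, and
uses no tilting theory, derived categories or global dimension. The same
induction gives the quivers of the cluster tilting objects.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\la$ be the completed preprojective algebra of a quiver without loops,
and $W$ its Coxeter group. A reduced expression $w=s_{i_1}\cdots s_{i_m}$
gives an ideal $I_w=I_{i_1}\cdots I_{i_m}$, where $I_i=\la(1-e_i)\la$. The
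main theorem of Buan, Iyama, Reiten and Scott \cite[Theorem III.2.8]{birs}
says that $\Sub\la/I_w$ is stably 2-Calabi-Yau (2-CY), that
$\bigoplus_k\la/I_{i_1}\cdots I_{i_k}$ is a cluster tilting object in it, and
that every cluster tilting object has $l(w)$ non-isomorphic indecomposable
summands. It also says that suitable infinite expressions give cluster tilting
subcategories in the category of all modules of finite length. For adaptable
$w$ the categories were found independently by Geiss, Leclerc and Schr\"oer
\cite{gls3}, who later used the general theorem to categorify the cluster
structures on unipotent cells \cite{gls4}. For a recent construction of
cluster tilting objects from braid words, by means of weaves and perverse
schobers, see \cite{cc}.

The proof in \cite{birs} has two stages. First the tilting theory of
\cite{ir1} is extended to non-noetherian $\la$. This uses a bimodule
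resolution of $\la$, the 2-CY property of the derived category and two-sided
tilting complexes, and it gives rigidity. Maximality is then proved by adding
letters at the right end of the expression, while showing that the
endomorphism algebras have global dimension at most three.

Here both stages are replaced by one short induction at the left end. Let $S$
be a simple module, and let $\ol X$ be the quotient of $X$ by the
$S$-isotypic part of its socle. If $X$ and $Y$ have no extensions with $S$,
then $\Ext^1(X,Y)\simeq\Ext^1(\ol X,\ol Y)$, because both spaces are the image
of the same linear map. For $S=S_{i_1}$ the functor $X\mapsto\ol X$ deletes
the first letter, so rigidity and maximality pass together from the shorter
expression to the longer one. The field is arbitrary, and the Dynkin case
needs no separate treatment.

The functor is not new. It is the functor $\mathcal E_i^\dagger$ of
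\cite[Section 5]{gls2}, where a geometric argument shows that it preserves
rigidity in Dynkin type. The work closest to ours is that of Iyama and Reiten
\cite{ir2}. In the proof of their Theorem 2.1 they use that the functor
deletes the first letter and that morphisms lift along it, in order to show
that the endomorphism algebra is quasihereditary. In their Section 3 they
realize the stable category of the shorter expression as a subfactor, in the
sense of \cite{iy}, of that of the longer one. Their paper takes the theorem
of \cite{birs} as known. What we add is that the comparison of extension
groups has a direct proof, and that the theorem itself follows from it.

Chapter \ref{ch1} contains the facts on extensions. In Chapter \ref{ch2} we
carry out the induction and deduce the main result, Theorem \ref{main}. Apart
from basic module theory \cite{ars}, its proof quotes only two results: the
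positivity of roots in a Coxeter group, and the triangulated structure on the
stable category of a Frobenius category. Section \ref{sec-quiver} is not
needed for Theorem \ref{main}. There we recover the description of the quivers
in \cite{birs}, and the fact that cluster categories and module categories of
preprojective algebras of Dynkin type are special cases.

We work with left modules over algebras over a field $K$, and put
$D=\Hom_K(-,K)$. Unless another ring is indicated, $\Hom$ and $\Ext$ are taken
over $\la$. The composition $gf$ is $f$ followed by $g$. Numbers of results in
\cite{birs} refer to the published version.

\section{Extensions over preprojective algebras}\label{ch1}

This chapter does not involve the Coxeter group. We recall the symmetry of
$\Ext^1$, and then use it to compare the extensions between two modules before
and after removing a simple module from their socles.

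\subsection{Symmetry of extensions}

Let $Q$ be a finite quiver without loops, with vertices $1,\dots,n$, and with
$d_{ij}$ edges between $i$ and $j$ in its underlying graph. The double quiver
$\widetilde Q$ has a further arrow $a^*$ opposite to each arrow $a$ of $Q$.
For such $a$ put $a^{**}=a$, $\epsilon(a)=1$ and $\epsilon(a^*)=-1$. An arrow
$a$ from $s(a)$ to $t(a)$ satisfies $a=e_{t(a)}ae_{s(a)}$. Let $\la$ be the
completion with respect to path length of
\[
K\widetilde Q\Big/\Big(\sum_{a\in\widetilde Q_1}\epsilon(a)aa^*\Big),
\]
and let $J$ be its radical, which is generated by the arrows. The category
$\fl\la$ of modules of finite length consists of the finite dimensional
nilpotent representations of $\widetilde Q$ satisfying the relation.

The ideal $I_i=\la(1-e_i)\la$ contains $J$, as there are no loops. So
$S_i=\la/I_i$ is the one dimensional simple module at $i$, and any product of
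ideals $I_i$ is \emph{cofinite}, that is, of finite codimension. We have
\[
I_i^2=I_i,\qquad I_ie_i=Je_i,\qquad e_iI_i=e_iJ,\qquad
I_ie_j=\la e_j\ \text{ for }j\ne i.
\]
Write $[X]\in\mathbb Z^n$ for the dimension vector of $X$, and put
$\alpha_i=[S_i]$. For $x,y\in\mathbb Z^n$ let
\[
\hgt(x)=\sum_ix_i,\qquad
(x,y)=2\sum_ix_iy_i-\sum_{a\in\widetilde Q_1}x_{s(a)}y_{t(a)}.
\]

The next result is well known, see \cite[Lemma 1]{cb} and
\cite[Section 8]{gls1}. We include its proof, which is linear algebra.

\begin{proposition}\label{sym}
Let $X$ and $Y$ be in $\fl\la$.
\begin{itemize}
\item[(a)] There is an isomorphism $\Ext^1(X,Y)\simeq D\Ext^1(Y,X)$,
functorial in $X$ and $Y$.
\item[(b)] $\dim\Hom(X,Y)-\dim\Ext^1(X,Y)+\dim\Hom(Y,X)=([X],[Y])$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $C(X,Y)$ be the complex
\[
\bigoplus_i\Hom_K(e_iX,e_iY)\xrightarrow{d^0}
\bigoplus_{a}\Hom_K(e_{s(a)}X,e_{t(a)}Y)\xrightarrow{d^1}
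\bigoplus_i\Hom_K(e_iX,e_iY),
\]
where $(d^0f)_a=af-fa$ and $d^1g=\sum_a\epsilon(a)(ag_{a^*}+g_aa^*)$. Then
$H^0=\Hom(X,Y)$. The matrices
$\left(\begin{smallmatrix}a&g_a\\0&a\end{smallmatrix}\right)$ define a module
structure on $Y\oplus X$ exactly when $d^1g=0$, and two such extensions are
equivalent exactly when the $g$'s differ by a coboundary. Hence
$H^1=\Ext^1(X,Y)$.

Pair $C^r(X,Y)$ with $C^{2-r}(Y,X)$ by the trace of the composition for
$r=0,2$, and by
$\langle g,h\rangle=\sum_a\epsilon(a)\operatorname{tr}(g_ah_{a^*})$ for $r=1$.
These pairings are perfect and functorial. From
$\epsilon(a^*)=-\epsilon(a)$ we get $\langle g,h\rangle=-\langle h,g\rangle$
and $\langle g,d^0f\rangle=\operatorname{tr}((d^1g)f)$. So $C(X,Y)$ is dual to
$C(Y,X)$ up to a sign. This gives (a), and also $H^2\simeq D\Hom(Y,X)$. Taking
the Euler characteristic gives (b).
\end{proof}

In particular the condition $\Ext^1(X,Y)=0$ is symmetric in $X$ and $Y$, which
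we use without further mention. We call $X$ \emph{rigid} if $\Ext^1(X,X)=0$.

To a cofinite ideal $I$ we attach the linear form
\[
\theta_I(x)=\hgt(x)-([\la/I],x)
\]
on $\mathbb Z^n$. Formulas like the first one below are familiar from work on
MV polytopes \cite{bk,bkt}.

\begin{lemma}\label{theta}
Let $I$ be a cofinite ideal and $X\in\fl\la$.
\begin{itemize}
\item[(a)] $\theta_I([X])=\dim\Hom(I,X)-\dim\Hom(X,\la/I)$.
\item[(b)] $\Hom(I,X)=0$ if and only if $IX=0$ and $\Ext^1(\la/I,X)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
In the exact sequence
\[
0\to\Hom(\la/I,X)\to X\to\Hom(I,X)\to\Ext^1(\la/I,X)\to0
\]
the first map is bijective if and only if $IX=0$. This gives (b). For (a),
count dimensions and use Proposition \ref{sym}(b).
\end{proof}

\subsection{Removing a simple module from the socle}\label{sec-socle}

Fix a vertex $i$ and let $S=S_i$. For $X\in\fl\la$ put
\[
\soc_SX=\{x\in X\mid I_ix=0\},\qquad \ol X=X/\soc_SX.
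\]
Then $X\mapsto\ol X$ is an additive functor, and $\soc_SX$ is a direct sum of
copies of $S$. Since $I_i^2=I_i$, we have $\Hom(S,\ol X)=0$. As usual,
$\add Y$ consists of the summands of finite direct sums of copies of $Y$.

Part (a) of the following lemma is the main point of the paper. The argument
for (b) is the one in \cite[proof of Theorem 2.1]{ir2}.

\begin{lemma}\label{key}
Let $X,Y\in\fl\la$ satisfy $\Ext^1(X,S)=0=\Ext^1(Y,S)$.
\begin{itemize}
\item[(a)] $\Ext^1(X,Y)\simeq\Ext^1(\ol X,\ol Y)$.
\item[(b)] The map $\Hom(X,Y)\to\Hom(\ol X,\ol Y)$ is surjective, and its
kernel consists of the maps which factor through $\add S$.
\item[(c)] If $\ol X\in\add\ol Y$, then $X\in\add(Y\oplus S)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The projections induce a commutative square
\[
\begin{CD}
\Ext^1(\ol X,Y)@>>>\Ext^1(X,Y)\\
@VVV@VVV\\
\Ext^1(\ol X,\ol Y)@>>>\Ext^1(X,\ol Y).
\end{CD}
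\]
The right map is injective since $\Ext^1(X,\soc_SY)=0$, and the bottom map is
injective since $\Hom(\soc_SX,\ol Y)=0$. By Proposition \ref{sym}(a), the top
and left maps are dual to the right and bottom maps of the square with $X$ and
$Y$ interchanged. Hence they are surjective. So $\Ext^1(X,Y)$ and
$\Ext^1(\ol X,\ol Y)$ are both isomorphic to the image of the diagonal map.

(b) Every map $X\to\ol Y$ lifts to $Y$, since $\Ext^1(X,\soc_SY)=0$. A map
$X\to Y$ induces zero if and only if its image lies in $\soc_SY$.

(c) By (b) there are maps $f\colon X\to Y^r$ and $g\colon Y^r\to X$ such that
$1_X-gf$ factors through $\add S$. Thus $1_X$ factors through
$\add(Y\oplus S)$.
\end{proof}

\section{2-CY categories associated with reduced expressions}\label{ch2}

We now apply Lemma \ref{key} to the first letter of a reduced expression.
Section \ref{sec-ind} contains the induction, Section \ref{sec-ct} the
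deduction of the main theorem, and Section \ref{sec-quiver} the computation of
the quivers.

The Coxeter group $W$ is generated by involutions $s_1,\dots,s_n$, subject to
$(s_is_j)^2=1$ if $d_{ij}=0$ and $(s_is_j)^3=1$ if $d_{ij}=1$. Its length
function is denoted by $l$. It acts on $\mathbb Z^n$ by
$s_i(x)=x-(\alpha_i,x)\alpha_i$. We need the following standard fact
\cite[Section 4.2]{bb}: for $u\in W$,
\begin{equation}\label{pos}
\text{if }l(us_i)>l(u),\text{ then }u(\alpha_i)\in\mathbb Z_{\ge0}^n,
\text{ and hence }\hgt(u(\alpha_i))>0.
\end{equation}

\subsection{Deleting the first letter}\label{sec-ind}

For a reduced expression $w=s_{i_1}\cdots s_{i_m}$ and $0\le k\le m$ put
\[
T_k=I_{i_1}\cdots I_{i_k},\qquad\la_k=\la/T_k,\qquad
M=\la_1\oplus\cdots\oplus\la_m,
\]
where an empty product is $\la$. When $m>0$ we put $i=i_1$ and
$S=S_i=\la_1$, and we let $X\mapsto\ol X$ be the functor of Section
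\ref{sec-socle}. A prime refers to the expression $s_{i_2}\cdots s_{i_m}$,
whose positions keep the numbers $2,\dots,m$. Thus for $1\le k\le m$ we have
\[
T'_k=I_{i_2}\cdots I_{i_k},\qquad T_k=I_iT'_k,\qquad\la'_k=\la/T'_k,\qquad
M'=\la'_2\oplus\cdots\oplus\la'_m.
\]

\begin{proposition}\label{induction}
The following hold for every reduced expression.
\begin{itemize}
\item[(a)] $\theta_{T_m}(x)=\hgt(w^{-1}(x))$ for all $x\in\mathbb Z^n$.
\item[(b)] $\ol{\la_k}=\la'_k$ for $1\le k\le m$.
\item[(c)] A module $X\in\mod\la_m$ satisfies $\Ext^1(M,X)=0$ if and only if
$X\in\add M$.
\end{itemize}
\end{proposition}

\begin{proof}
For $m=0$ the claims are trivial. Let $m>0$, and assume that they hold for all
shorter reduced expressions.

(a)(b) Let $1\le k\le m$ and $v=s_{i_2}\cdots s_{i_k}$. Then
$l(v^{-1}s_i)>l(v^{-1})$. By Lemma \ref{theta}(a), the induction hypothesis
and \eqref{pos},
\[
c:=\dim\Hom(T'_k,S)-\dim\Hom(S,\la'_k)=\theta_{T'_k}(\alpha_i)
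=\hgt(v^{-1}(\alpha_i))>0.
\]
Hence $S$ is a quotient of $T'_k$. Now $\la'_k$ is rigid by induction, so
$\Hom(T'_k,\la'_k)=0$ by Lemma \ref{theta}(b). It follows that
$\Hom(S,\la'_k)=0$. Then $\dim\Hom(T'_k,S)=c$, that is,
$T'_k/I_iT'_k\simeq S^c$, and we have an exact sequence
\[
0\to S^c\to\la_k\to\la'_k\to0.
\]
As $\Hom(S,\la'_k)=0$, this proves (b). For $k=m$ it also gives
\[
\theta_{T_m}(x)=\theta_{T'_m}(x)-c\,(\alpha_i,x)=\theta_{T'_m}(s_i(x))
=\hgt(w^{-1}(x)).
\]

(c) Since $I_iT_k=T_k$ for $k\ge1$, we have $\Hom(T_k,S)=0$. Hence
$\Ext^1(M,S)=0$ by Lemma \ref{theta}(b). By (b) we have $\ol M=M'$, so Lemma
\ref{key}(a) gives $\Ext^1(M,M)\simeq\Ext^1(M',M')=0$.

Conversely, let $X\in\mod\la_m$ satisfy $\Ext^1(M,X)=0$. Then
$\Ext^1(X,S)=0$, because $S$ is a summand of $M$. So $\Ext^1(M',\ol X)=0$ by
Lemma \ref{key}(a). From $I_iT'_mX=0$ we get $T'_mX\subseteq\soc_SX$, so
$\ol X$ is a $\la'_m$-module. By induction $\ol X\in\add M'$, and Lemma
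\ref{key}(c) gives $X\in\add(M\oplus S)=\add M$.
\end{proof}

\begin{corollary}\label{summands}
\begin{itemize}
\item[(a)] The ideal $T_m$ depends only on $w$. We denote it by $I_w$.
\item[(b)] The modules $M_k=\la_ke_{i_k}$ for $1\le k\le m$ are pairwise
non-isomorphic, and up to isomorphism they are the indecomposable summands
of $M$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Let $T$ and $U$ be the ideals given by two reduced expressions of $w$. We
may assume $\dim\la/T\le\dim\la/U$. Proposition \ref{induction} and Lemma
\ref{theta}(b) give $\theta_T=\theta_U$ and $\Hom(U,\la/U)=0$. By Lemma
\ref{theta}(a),
\[
\dim\Hom(\la/U,\la/T)\ge-\theta_T([\la/U])=-\theta_U([\la/U])=\dim\la/U.
\]
The space on the left is the subspace of $\la/T$ annihilated by $U$. So it is
all of $\la/T$, which means $U\subseteq T$, and $\dim\la/T=\dim\la/U$. Thus
$U=T$.

(b) Since $T_ke_{i_k}\subseteq Je_{i_k}$, the module $M_k$ has simple top
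$S_{i_k}$, and so is indecomposable. For $j\ne i_k$ we have
$\la_ke_j=\la_{k-1}e_j$. Hence for any vertex $j$,
\begin{equation}\label{last}
\la_ke_j=
\begin{cases}
M_h&\text{if $h\le k$ is maximal with $i_h=j$,}\\
0&\text{if $j\notin\{i_1,\dots,i_k\}$.}
\end{cases}
\end{equation}
So there are no other indecomposable summands. By Proposition
\ref{induction}(b) we have $\ol{M_1}=0$ and $\ol{M_k}=M'_k\ne0$ for $k\ge2$.
By induction on $m$ the $M_k$ are pairwise non-isomorphic.
\end{proof}

\subsection{Cluster tilting objects and subcategories}\label{sec-ct}

We use the terminology of \cite{birs}. Let $\C$ be an extension closed
subcategory of $\fl\la$. It is \emph{Frobenius} if it has enough projectives
and enough injectives, and these are the same objects. In that case the stable
category $\underline\C$ is triangulated, and
$\Hom_{\underline\C}(X,Y[1])\simeq\Ext^1(X,Y)$ functorially
\cite[Chapter I]{h}. A Frobenius category $\C$ is \emph{stably 2-CY} if
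$\underline\C$ is Hom-finite and has functorial isomorphisms
$\Hom_{\underline\C}(X,Y[1])\simeq D\Hom_{\underline\C}(Y,X[1])$. By
Proposition \ref{sym}(a), this is automatic in our setting.

A subcategory $\M$ of $\C$ is \emph{cluster tilting} if every object of $\C$
has a left and a right $\M$-approximation, and
$\M=\{X\in\C\mid\Ext^1(\M,X)=0\}$. An object $N$ is cluster tilting if
$\add N$ is. For $\add N$ the approximations always exist.

Keep the notation of Section \ref{sec-ind}, and put $A=\la/I_w$. Let
$\C_w=\Sub A$ be the category of submodules of free $A$-modules of finite
rank. What remains to be done consists of standard arguments.

\begin{proposition}\label{sub}
We have $\C_w=\{X\in\mod A\mid\Ext^1(A,X)=0\}$. This category contains $M$ and
is extension closed in $\fl\la$.
\end{proposition}

\begin{proof}
Let $\F$ be the right hand side. By Lemma \ref{theta}(b) it consists of the
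$X\in\fl\la$ with $\Hom(I_w,X)=0$, so it is closed under submodules and
extensions. It contains $\add M$, and in particular $A$, by Proposition
\ref{induction}(c). Hence $\C_w\subseteq\F$.

For $Z\in\mod A$, the syzygy $\Omega_AZ$ lies in $\C_w$, and therefore
\[
\Ext^2_A(Z,A)\simeq\Ext^1_A(\Omega_AZ,A)\subseteq\Ext^1(\Omega_AZ,A)=0.
\]
So the left $A$-module $A$ has injective dimension at most one. The
anti-automorphism of $\la$ which fixes the $e_j$ and interchanges $a$ and
$a^*$ takes $I_w$ to $I_{w^{-1}}$. Hence the right $A$-module $A$ also has
injective dimension at most one. This means that there is an exact sequence
$0\to P_1\to P_0\to DA\to0$ with $P_0,P_1\in\add A$. Any $X\in\F$ embeds in
some $(DA)^r$, and the embedding lifts to $P_0^r$ because $\Ext^1(X,P_1)=0$.
Thus $X\in\C_w$.
\end{proof}

\begin{lemma}\label{approx}
Let $N\in\C_w$ be rigid with $A\in\add N$.
\begin{itemize}
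\item[(a)] Each $X\in\mod A$ has an exact sequence $0\to Y\to N_0\to X\to0$
with $N_0\in\add N$, $Y\in\C_w$ and $\Ext^1(N,Y)=0$.
\item[(b)] Each $X\in\C_w$ has an exact sequence $0\to X\to N^0\to Z\to0$
with $N^0\in\add N$, $Z\in\C_w$ and $\Ext^1(N,Z)=0$.
\end{itemize}
This applies to any cluster tilting object $N$ in $\C_w$, and then
$Y,Z\in\add N$.
\end{lemma}

\begin{proof}
(a) A right $\add N$-approximation $N_0\to X$ is surjective, since
$A\in\add N$. Its kernel $Y$ lies in $\C_w$. We have $\Ext^1(N,Y)=0$ because
$\Hom(N,N_0)\to\Hom(N,X)$ is surjective and $\Ext^1(N,N_0)=0$.

(b) A left $\add N$-approximation $X\to N^0$ is injective, since
$X\in\Sub A$. Dually to (a), its cokernel $Z$ satisfies $\Ext^1(Z,N)=0$. In
particular $Z$ is an $A$-module with $\Ext^1(A,Z)=0$, so $Z\in\C_w$ by
Proposition \ref{sub}.

Finally, a cluster tilting object $N$ satisfies $\Ext^1(N,A)=0$ by Proposition
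\ref{sub}, so that $A\in\add N$.
\end{proof}

We can now prove \cite[Theorem III.2.8]{birs}. That all cluster tilting
objects have the same number of summands goes back to \cite{i}. We prove it
with a simple version of the index argument of \cite{dk}. The passage from (b)
to (c) follows \cite{birs}.

\begin{theorem}\label{main}
Let $\la$ be the completed preprojective algebra of a finite quiver without
loops, and $W$ the associated Coxeter group.
\begin{itemize}
\item[(a)] The category $\C_w=\Sub\la/I_w$ is stably 2-CY for every $w\in W$.
\item[(b)] If $w=s_{i_1}\cdots s_{i_m}$ is a reduced expression, then
$\bigoplus_{k=1}^m\la/I_{s_{i_1}\cdots s_{i_k}}$ is a cluster tilting object
in $\C_w$. Every cluster tilting object in $\C_w$ has exactly $l(w)$
non-isomorphic indecomposable summands.
\item[(c)] Let $s_{i_1}s_{i_2}\cdots$ be an infinite expression whose initial
segments are reduced, and in which each vertex occurs infinitely often. Then
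$\M=\add\{\la/I_{s_{i_1}\cdots s_{i_k}}\mid k\ge0\}$ is a cluster tilting
subcategory of $\fl\la$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Proposition \ref{sub}, the category $\C_w$ is extension closed, and $A$
is both projective and injective in it. Lemma \ref{approx} with $N=A$ shows
that there are enough projectives and injectives, and that all of them lie in
$\add A$. So $\C_w$ is Frobenius, and hence stably 2-CY.

(b) The module $M$ is cluster tilting in $\C_w$ by Propositions
\ref{induction}(c) and \ref{sub}. It has $l(w)$ non-isomorphic indecomposable
summands by Corollary \ref{summands}(b).

Now let $L$ and $N$ be any two cluster tilting objects. Let $G$ be the split
Grothendieck group of $\add L$, which is free on the indecomposable summands
of $L$, and write $\{U\}$ for the class of $U$. For $X\in\C_w$, Lemma
\ref{approx}(a) gives an exact sequence $0\to L_1\to L_0\to X\to0$ with
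$L_0,L_1\in\add L$. Put $\ind X=\{L_0\}-\{L_1\}$. Given a second such
sequence with terms $\tilde L_1,\tilde L_0$, the pullback
$L_0\times_X\tilde L_0$ is isomorphic to both $L_0\oplus\tilde L_1$ and
$\tilde L_0\oplus L_1$, since $L$ is rigid. So $\ind X$ is well defined, and
it is additive on direct sums.

For $U\in\add L$, choose exact sequences
\[
0\to U\to N^0\to N^1\to0,\qquad 0\to L_1\to L_0\to N^0\to0
\]
with $N^0,N^1\in\add N$ and $L_0,L_1\in\add L$. The kernel of $L_0\to N^1$ is
an extension of $U$ by $L_1$, so it is isomorphic to $L_1\oplus U$. Hence
$\{U\}=\ind N^0-\ind N^1$. The indices of the indecomposable summands of $N$
therefore generate $G$. So $N$ has at least as many non-isomorphic
indecomposable summands as $L$, and by symmetry the numbers are equal.

(c) Any two objects of $\M$ lie in $\add M$ for some initial segment, so
$\Ext^1(\M,\M)=0$. A product in which every $I_j$ occurs is contained in
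$\bigcap_jI_j=J$. Hence every power of $J$ contains some $T_m$, and a given
$X\in\fl\la$ is a $\la_m$-module for some $m$. If $\Ext^1(\M,X)=0$, then
$X\in\M$ by Proposition \ref{induction}(c).

For arbitrary $X$, part (b) and Lemma \ref{approx}(a) give an exact sequence
$0\to N_1\to N_0\to X\to0$ with $N_0,N_1\in\M$. Since $\Ext^1(\M,N_1)=0$, the
map $N_0\to X$ is a right $\M$-approximation.

Finally, choose a map $f$ from $X$ to an object of $\M$ with $\dim\Ker f$
minimal. Any other such map $g$ vanishes on $\Ker f$, since
$\Ker(f,g)=\Ker f\cap\Ker g$. The module $Y=X/\Ker f$ lies in $\Sub\la_m$ for
large $m$, by Proposition \ref{sub}. So Lemma \ref{approx}(b) gives an exact
sequence $0\to Y\to N^0\to N^1\to0$ with $N^0,N^1\in\M$. Since
$\Ext^1(N^1,\M)=0$, the composition $X\to Y\to N^0$ is a left
$\M$-approximation.
\end{proof}

As $\C_w$ and $\underline\C_w$ have the same groups $\Ext^1$, the object $M$
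is also cluster tilting in the triangulated 2-CY category $\underline\C_w$.

\subsection{Quivers and special cases}\label{sec-quiver}

Let $s_{i_1}s_{i_2}\cdots$ be a finite or infinite reduced expression, and put
$\M=\add\{M_1,M_2,\dots\}$. The quiver of $\M$ has the positions $k$ as its
vertices, and $\dim\rad_\M(M_h,M_k)/\rad^2_\M(M_h,M_k)$ arrows from $h$ to
$k$. Note that $\End(M_k)$ is local with residue field $K$. Let $k^+$ be the
first position after $k$ with the same letter as $k$, and put $k^+=\infty$ if
there is none.

The next result is \cite[Theorem III.4.1]{birs}. Deleting the first letter
reduces it to a computation at a single vertex.

\begin{theorem}\label{quiver}
The quiver of $\M$ has exactly the following arrows: one arrow $k^+\to k$
whenever $k^+<\infty$, and $d_{i_hi_k}$ arrows $h\to k$ whenever
$h<k<h^+\le k^+$. For a finite expression of $w$, the quiver of $M$ in
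$\underline\C_w$ is obtained by deleting the vertices $k$ with $k^+=\infty$.
\end{theorem}

\begin{proof}
The second claim follows from the first, since by \eqref{last} the deleted
vertices are the summands of $\la/I_w$. For fixed $h$ and $k$, both the finite
dimensional space $\rad^2_\M(M_h,M_k)$ and the stated rule are the same for an
infinite expression as for its long initial segments. So we may assume that
the expression has finite length $m>0$, and use induction on $m$.

By Lemma \ref{key}(b), the functor $X\mapsto\ol X$ identifies $\add M'$ with
the quotient of $\add M$ by the maps factoring through $\add S$, where
$S=M_1$. So the arrows between the vertices $2,\dots,m$ are given by
induction. Put $\N=\add\{M_2,\dots,M_m\}$ and $p=1^+$. Since $\End(S)=K$,
there is no loop at $1$, and the number of arrows $k\to1$ (respectively,
$1\to k$) is the multiplicity of $M_k$ in the minimal right (respectively,
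left) $\N$-approximation of $S$.

For $k\ge2$, the space $\Hom(M_k,S)$ is zero unless $i_k=i$. In that case it
is spanned by the composition of the natural surjections $M_k\to M_p\to S$.
Hence the minimal right approximation is $M_p\to S$ if $p<\infty$, and zero
otherwise, as claimed.

For the left approximation, let $B=\la_{p-1}$ if $p<\infty$, and $B=\la_m$
otherwise. By \eqref{last} we have $Be_i=S$. Consider
\[
f\colon S=Be_i\to E=\bigoplus_{t(a)=i}Be_{s(a)},\qquad x\mapsto(xa)_a.
\]
Again by \eqref{last}, $E$ is the direct sum of $d_{ii_k}$ copies of $M_k$ for
each $k$ with $1<k<p\le k^+$. So it remains to show that $f$ is a minimal left
$\N$-approximation.

(i) Let $p<\infty$. The preprojective relation at $i$ gives a presentation
\[
\la e_i\xrightarrow{x\mapsto(xa)_a}\bigoplus_{t(a)=i}\la e_{s(a)}
\xrightarrow{(y_a)\mapsto\sum\epsilon(a)y_aa^*}Je_i\to0.
\]
Applying $B\otimes_\la-$, we see that the cokernel of $f$ is
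$R=Je_i/T_{p-1}Je_i=Je_i/T_pe_i$. This is the kernel of $M_p\to S$, and it is
nonzero because $M_p\not\simeq S$. It has no nonzero summand $Y$ in $\N$.
Indeed, as $\Ext^1(S,Y)=0$, the projection $R\to Y$ would extend to $M_p$, and
$Y$ would be a proper summand of the indecomposable module $M_p$. Hence $f$ is
left minimal and nonzero, and $0\to S\to E\to R\to0$ is exact. Since
$M_p\to S$ is a right $\N$-approximation and $\Ext^1(\N,M_p)=0$, we have
$\Ext^1(\N,R)=0$. Then $\Ext^1(R,\N)=0$, so $f$ is a left $\N$-approximation.

(ii) Let $p=\infty$. Any $N\in\N$ is a $B$-module whose top does not contain
$S$, so $e_iN=\sum_{t(a)=i}aN$. This says that every map $Be_i\to N$ factors
through $f$. For minimality, let $g\in\End(E)$ satisfy $gf=f$. Then $g$ is
right multiplication by a matrix $(g_{ab})$ with
$g_{ab}\in e_{s(a)}Be_{s(b)}$, and $\sum_aag_{ab}=b$ in $B$. Here $a$ and $b$
run over the arrows to $i$ from the vertices $j$ which occur in the
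expression. For such $j$ we have
$e_iT_me_j\subseteq e_iI_iI_je_j\subseteq J^2$, so these arrows are linearly
independent in $B/J^2B$. Thus $(g_{ab})$ is the identity modulo the radical,
and $g$ is invertible.
\end{proof}

We close with the two classes of examples from \cite[Section III.3]{birs},
using a different expression for the second. It requires the theorem of Keller
and Reiten \cite{kr}: over an algebraically closed field, if the stable
category of a Frobenius category is Hom-finite, Krull-Schmidt and 2-CY, and
has a cluster tilting object whose quiver $Q'$ has no oriented cycles, then it
is triangle equivalent to the cluster category of $Q'$.

\begin{corollary}
\begin{itemize}
\item[(a)] If $Q$ is Dynkin and $w_0$ is the longest element of $W$, then
$I_{w_0}=0$ and $\C_{w_0}=\mod\la$.
\item[(b)] If $K$ is algebraically closed, then the cluster category of any
finite quiver $Q'$ without oriented cycles is triangle equivalent to
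$\underline\C_w$ for some $Q$ and $w$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Let $I=I_{w_0}$. For each $j$ we have
$\theta_I(\alpha_j)=\hgt(w_0(\alpha_j))<0$, so $S_j$ embeds in $\la/I$ by
Lemma \ref{theta}(a). As $\C_{w_0}$ is extension closed, it is all of
$\fl\la$. Then $I$ annihilates every $\la/J^r$, and so $I=0$.

(b) Number the vertices of $Q'$ by $1,\dots,n$ so that all arrows increase the
number. Form $Q$ by adding a vertex $0$, joined to each old vertex by two
arrows. Then $W$ is the free product of $\langle s_0\rangle$ and the Coxeter
group of $Q'$, so $w=s_1\cdots s_ns_0s_1\cdots s_n$ is reduced. By Theorem
\ref{quiver}, the quiver of $M$ in $\underline\C_w$ has vertices $1,\dots,n$
and $d_{hk}$ arrows $h\to k$ for $h<k$. This is $Q'$, and \cite{kr} applies.
\end{proof}

\end{document}
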